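\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb A}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\p}{\mathfrak p}\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathcal U}\newcommand{\NN}{\mathcal N}\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}\newcommand{\RR}{\mathcal R}\newcommand{\MM}{\mathcal M}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\bs}{\backslash}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

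\begin{document}

\title[Exceptional nearly holomorphic forms]{The exceptional nearly holomorphic Siegel modular forms of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every degree $n$, every integral weight and every congruence subgroup, we determine the nearly holomorphic Siegel modular forms that are not derivatives of holomorphic forms. They come from Klingen Eisenstein series of weight $(n+r+3)/2$ attached to cusp forms of degree $r$. The number of series needed is the rank of a Siegel operator on holomorphic forms of weight $(n+r-1)/2$. This gives a structure theorem with exact multiplicities.

For $\Sp_{2n}(\Z)$ we express these multiplicities by orders of vanishing of standard $L$-functions, and show that derivatives of holomorphic forms exhaust all nearly holomorphic forms precisely when $n=2,3,4$. In degree two we determine, at every level, the spaces $M^*_{3,m}(\Gamma)$ in the structure theorem of Pitale, Saha and Schmidt.
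\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Shimura \cite{Sh87} proved that every nearly holomorphic modular form of degree one is a sum of derivatives of holomorphic forms and of one further form, the Eisenstein series $E_2$. Pitale, Saha and Schmidt \cite{PSS} found the analogue in degree two. There the role of $E_2$ is played by spaces $M^*_{3,m}(\Gamma)\supset M_{3,m}(\Gamma)$ of weight $\det^3\mathrm{sym}^m$, which are defined by differential equations. Their theorem does not determine the quotient $M^*_{3,m}(\Gamma)/M_{3,m}(\Gamma)$.

The closest later work is due to Horinaga. He showed by examples that the quotient can be non-zero \cite{H2}, and identified the module generated by Shimura's Siegel Eisenstein series of weight $(n+3)/2$ \cite{Sh83,H1}. In arbitrary degree, he decomposed the space of nearly holomorphic forms in the range where Klingen's series converge \cite{H3}. He also proved that an indecomposable module generated by a nearly holomorphic form is either irreducible or one of a list of dual Verma modules of length two \cite{H4}.

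These results describe the shape of a structure theorem. In this paper we construct all the additional generators, count them exactly, and relate the count to $L$-functions and theta series.

\subsection{The structure theorem in degree $n$}
Let $\Gamma$ be a congruence subgroup of $\Sp_{2n}(\Q)$. A weight is a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$. We put $|\lambda|=\sum\lambda_j$, and let $V_\lambda$ be the corresponding representation of $K=U(n)$. Let $N^p_\lambda(\Gamma)$ be the space of nearly holomorphic modular forms of weight $\lambda$ and nearly holomorphic degree at most $p$. Let $N_\lambda(\Gamma)$ be the union of these spaces, $M_\lambda(\Gamma)=N_\lambda^0(\Gamma)$, and $S_\lambda(\Gamma)\subset M_\lambda(\Gamma)$ the space of cusp forms.

For $0\le r<n$ and a weight $\mu$ of length $r$, write $(\mu;\ell)=(\mu_1,\dots,\mu_r,\ell,\dots,\ell)\in\Z^n$. We call $\lambda$ \emph{exceptional} if
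\begin{equation}\label{exc}
 \lambda=(\mu;k),\qquad k=\frac{n+r-1}2\in\Z,\qquad \mu_r\ge k+2,
\end{equation}
and then put $\lambda^+=(\mu;k+2)$. Conditions on $\mu_r$ are void if $r=0$. For $n=1$ the only pair $(\lambda,\lambda^+)$ is $(0,2)$. For $n=2$ we have $\lambda=(m+3,1)$ and $\lambda^+=(m+3,3)$ with $m\ge0$.

Given $r$ and a weight $\nu=(\mu;\ell)$, let $B_\nu(\Gamma)$ be the space of cuspidal boundary values. An element is a holomorphic cusp form of weight $\mu$ on each $\Gamma$-class of rational boundary components of degree $r$; see Section \ref{s:const}. For exceptional $\lambda$, the Siegel operators at these components define a map $\Phi:M_\lambda(\Gamma)\to B_\lambda(\Gamma)$, and Petersson products pair $B_{\lambda^+}(\Gamma)$ perfectly with $B_\lambda(\Gamma)$. We put
$$c_\lambda(\Gamma)=\dim\Phi(M_\lambda(\Gamma)),$$
and $c_\lambda(\Gamma)=0$ if $\lambda$ is not exceptional. Finally, let $\xi:N_{\lambda^+}(\Gamma)\to N_\lambda(\Gamma)$ be the lowering operator of order $n-r$, which is unique up to a scalar.

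\begin{theorem}[The additional generators]\label{thmE}
Let $\nu=(\mu;\ell)$ be a weight with $\ell\ge(n+r+3)/2$, and let $b\in B_\nu(\Gamma)$. Hecke summation of the Klingen series of $b$ defines an element $E(b)$ of $N_\nu(\Gamma)$.
\begin{enumerate}
\item If $\ell>(n+r+3)/2$, then $E(b)$ is holomorphic, with boundary value $b$.
\item Let $\ell=(n+r+3)/2$, so that $\nu=\lambda^+$ with $\lambda$ exceptional. Then $\xi E(b)$ is holomorphic, and there is a constant $C_\lambda\ne0$ such that
\begin{equation}\label{duality}
 \langle\xi E(b),\theta\rangle=C_\lambda\langle b,\Phi\theta\rangle\qquad\text{for all }\theta\in M_\lambda(\Gamma).
\end{equation}
The form $E(b)$ is holomorphic if $b$ is orthogonal to $\Phi(M_\lambda(\Gamma))$. Otherwise its nearly holomorphic degree is exactly $n-r$.
\end{enumerate}
\end{theorem}

For exceptional $\lambda$, choose a complement $B'_\lambda(\Gamma)$ of $\Phi(M_\lambda(\Gamma))^\perp$ in $B_{\lambda^+}(\Gamma)$. It has dimension $c_\lambda(\Gamma)$. Let $\NN(\Gamma)$ be the $(\g,K)$-module of nearly holomorphic automorphic forms. Let $N(\lambda)$ be the parabolic Verma module with lowest $K$-type $V_\lambda$, let $L(\lambda)$ be its irreducible quotient, and let $N(\lambda)^\vee$ be its dual in category $\mathcal O$. The space $\mathcal D_\lambda^\nu=\Hom_K(V_\nu,N(\lambda))$ consists of the Maass--Shimura operators from weight $\lambda$ to weight $\nu$.

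\begin{theorem}[Structure theorem with exact multiplicities]\label{thmS}
We have
\begin{equation}\label{moddec}
 \NN(\Gamma)\cong\bigoplus_\lambda\big(\dim M_\lambda(\Gamma)-c_\lambda(\Gamma)\big)L(\lambda)\ \oplus\bigoplus_{\lambda\ \mathrm{exceptional}}c_\lambda(\Gamma)\,N(\lambda)^\vee .
\end{equation}
For every weight $\nu$ and every $p\ge0$,
\begin{equation}\label{classdec}
 N^p_\nu(\Gamma)=\bigoplus_{|\nu|-|\lambda|\le2p}\mathcal D^\nu_\lambda\,M_\lambda(\Gamma)\ \oplus\bigoplus_{\substack{\lambda\ \mathrm{exceptional}\\|\nu|-|\lambda|\le2p}}\mathcal D^\nu_{\lambda^+}\,E(B'_\lambda(\Gamma)).
\end{equation}
The summands are isomorphic to $\Hom_K(V_\nu,L(\lambda))\otimes M_\lambda(\Gamma)$ and $\mathcal D^\nu_{\lambda^+}\otimes B'_\lambda(\Gamma)$ respectively. Every exceptional $\lambda$ has $c_\lambda(\Gamma)>0$ for some $\Gamma$.
\end{theorem}

\subsection{Applications of the structure theorem}
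For a Hecke eigenform $f$ of degree $r$ and level one, let $L(s,f)$ be its standard $L$-function, without gamma factors. For $r=0$ we take $f=1$ and $L(s,f)=\zeta(s)$.

\begin{theorem}[Level one]\label{thmL}
Let $\lambda$ be as in \eqref{exc}. If $k$ is odd, then $c_\lambda(\Sp_{2n}(\Z))=0$. If $k$ is even, then $c_\lambda(\Sp_{2n}(\Z))$ is the number of $f$ in an eigenbasis of $S_\mu(\Sp_{2r}(\Z))$ such that
$$\ord_{s=k-r}L(s,f)=\ord_{s=k-r+2}L(s,f)$$
and, in case $r<n-1$, this order is congruent to $k/2$ modulo $2$.
\end{theorem}

\begin{corollary}\label{corL}
Every nearly holomorphic modular form for $\Sp_{2n}(\Z)$ is a sum of derivatives of holomorphic forms if and only if $n\in\{2,3,4\}$.
\end{corollary}

At general level, the boundary values decompose according to pairs $(\chi,\pi)$ of a Dirichlet character and a cuspidal representation of $\Sp_{2r}(\A)$.

\begin{theorem}[Theta series]\label{thmT}
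Let $\lambda$ be as in \eqref{exc}, and let $b\in B_{\lambda^+}(\Gamma)$ belong to $(\chi,\pi)$. Assume that $L^S(s,\pi\times\chi)$ does not vanish at $s=k-r+2$ for any large finite set $S$ of places. Then $\xi E(b)$ is a linear combination of theta series, with pluriharmonic coefficients, of positive definite quadratic forms in $2k$ variables.
\end{theorem}

The hypothesis holds by absolute convergence if $\pi$ is tempered at almost all primes, in particular if $r\le1$. It cannot be omitted: Remark \ref{remIkeda} gives a counterexample for $\Sp_{14}(\Z)$.

In degree two we obtain the following completion of the main theorem of \cite{PSS}. We use the notation of that paper, where the subscript $\ell,m$ stands for the weight $(\ell+m,\ell)$ and $\xi$ is called $P_{0-}$.

\begin{corollary}\label{cor2}
Let $n=2$ and $m\ge0$. Then $M^*_{3,m}(\Gamma)=M_{3,m}(\Gamma)\oplus E(B'_{(m+3,1)}(\Gamma))$. The operator $P_{0-}$ induces an isomorphism of $M^*_{3,m}(\Gamma)/M_{3,m}(\Gamma)$ onto the orthogonal complement of $S_{1,m+2}(\Gamma)$ in $M_{1,m+2}(\Gamma)$. This complement consists of linear combinations of binary theta series. For a prime $p>3$,
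$$\dim M^*_{3,m}(\Gamma(p))-\dim M_{3,m}(\Gamma(p))=\begin{cases}\frac12\,h(-p)\,(p^2+(-1)^m)&\text{if }p\equiv3\bmod4,\\0&\text{if }p\equiv1\bmod4,\end{cases}$$
where $h(-p)$ is the class number of $\Q(\sqrt{-p})$.
\end{corollary}

\subsection{The method}
We show that the antiholomorphic derivatives of $E(b)$ are square-integrable. An integration by parts then identifies the module they generate and gives \eqref{duality}.

The use of the positivity of a Laplacian to exclude poles is due to Weissauer \cite{W86}. For $\Sp_{2n}(\Z)$ he studied Hecke summation of Klingen series, including the borderline weights, and related the image of $\Phi$ to theta series and standard $L$-functions. At level one, our statements on the holomorphy of $E(b)$ and on the image of $\Phi$ overlap with that work, and we claim no priority for them. For $r=0$, see also \cite{Sh83,KR}. Formula \eqref{duality} is analogous to the pairing of Bruinier and Funke \cite{BF}, from whom we borrow the letter $\xi$. The proof of Theorem \ref{thmT} follows B\"ocherer's approach to the basis problem \cite{Bo}. Lemma \ref{ind}(2), Lemma \ref{const} and Proposition \ref{semisimple} are in substance contained in \cite{W83,H3,H4}; we include short proofs in the form we need.

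\subsection*{Notation}
We write $G=\Sp_{2n}$, and $\g=\mathfrak k\oplus\p_+\oplus\n$ for its complex Lie algebra, where $\n=\p_-$. Given $0\le r<n$, we put
$$d=n-r,\qquad a=\frac{d-1}2,\qquad\rho=\frac{n+r+1}2,\qquad\Lambda(s)=(s-a,s-a+1,\dots,s+a)\in\C^d.$$
In \eqref{exc} we thus have $k=\rho-1=r+a$. Let $P\supset Q$ be the standard parabolic subgroups with Levi factors $\GL_d\times\Sp_{2r}$ and $\GL_1^d\times\Sp_{2r}$. Let $H$ be the extension to $G(\A)$, by the Iwasawa decomposition, of the character $|\det|$ of $\GL_d$. For $X\in\g$, the function $h_X=X\log H$ is left $P(\A)$-invariant. Induction is normalized, and inner products are taken adelically.

\section{Lowest weight representations}

\subsection{Set-up and basic facts}
We use the dictionary between modular forms and automorphic forms in \cite{Sh00,PSS,HPSS}. The module $\NN(\Gamma)$ consists of the $\n$-finite automorphic forms, and $N^p_\nu(\Gamma)$ is the space of $K$-maps $V_\nu\to\NN(\Gamma)$ whose image is killed by $\n^{p+1}$. More generally, $K$-maps $V_\nu\to C^\infty(G(\R))$ correspond to vector-valued functions $F$ on $\HH_n$. Suppose $F$ is written as a function of $Z$ and $W=\mathrm{Im}(Z)^{-1}$, holomorphic in $Z$. Then the induced map on $\mathrm{Sym}^j(\n)\otimes V_\nu$ corresponds to a non-zero multiple of the $j$-th derivative of $F$ with respect to $W$.

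We need three facts.

(F1) We have $\U(\p_+)=\bigoplus_\beta V_{2\beta}$, summed over partitions $\beta$. By the Littlewood--Richardson rule, the $K$-types $\nu$ of $N(\lambda)$ satisfy $\nu_j\ge\lambda_j$ for all $j$. If $\lambda=(\mu;k)$, those which begin with $\mu$ are the $(\mu,k+2\beta_1,\dots,k+2\beta_d)$, and each occurs once.

(F2) A locally $\n$-finite module $M$ with $M^\n\cong V_\lambda$ embeds in $N(\lambda)^\vee$. Indeed, every non-zero vector can be lowered to a non-zero vector of $M^\n$, so $V_\lambda$ is the part of $M$ with smallest $|\nu|$. The projection onto it induces a map $M\to N(\lambda)^\vee$. This map is injective on $M^\n$, hence injective. We also see that for $v\ne0$ of $K$-type $\nu$, the largest $j$ with $\n^jv\ne0$ is $(|\nu|-|\lambda|)/2$.

(F3) Normalize the Casimir operator to act on $N(\lambda)$ by $\Omega_\lambda=\sum(\lambda_j-j)^2$. On a $K$-type $\nu$ of any module it acts as $\Omega_\nu+\sum\bar X_\alpha X_\alpha$, for a suitably scaled orthonormal basis $X_\alpha$ of $\n$. So in a unitary module with Casimir eigenvalue $\Omega$, a vector $v$ of $K$-type $\nu$ satisfies
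\begin{equation}\label{dirac}
 \sum_\alpha\|X_\alpha v\|^2=(\Omega_\nu-\Omega)\|v\|^2 .
\end{equation}
This is a case of Parthasarathy's inequality. For fixed $\mu$, note that $\Omega_{(\mu;\ell)}=\mathrm{const}+d(\ell-\rho)^2$.

\subsection{Reducibilities and $K$-types}

\begin{lemma}\label{verma}
\begin{enumerate}
\item If $\nu=(\mu;\ell)$ is a weight with $\ell\ge\rho$, then $N(\nu)$ is irreducible.
\item If $\lambda$ is exceptional, there is a non-split exact sequence
$$0\longrightarrow L(\lambda)\longrightarrow N(\lambda)^\vee\longrightarrow L(\lambda^+)\longrightarrow0 .$$
The $K$-type $\lambda^+$ occurs once in $N(\lambda)^\vee$ and generates it.
\end{enumerate}
\end{lemma}
\begin{proof}
If $L(\nu')$ is a constituent of $N(\nu)$, then $\nu'_j\ge\nu_j$, and the strictly decreasing sequence $(\nu'_j-j)$ is a signed permutation of $(\nu_j-j)$.

In case (1), the opposite of each negative entry of $(\nu_j-j)$ is also an entry. An absolute value that occurs twice must occur with both signs in $(\nu'_j-j)$. Hence $|\nu'|\le|\nu|$, and $\nu'=\nu$.

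In case (2), the first $r$ entries of $(\lambda_j-j)$ are at least $a+2$, and the others are $a-1,\dots,-a-1$. So $\nu'$ begins with $\mu$, and only the signs of $a$ and $a+1$ are free. If $a=0$, this gives $\nu'\in\{\lambda,\lambda^+\}$. If $a\ge1$, there are two more candidates, $(\mu,k+1,\dots,k+1,k)$ and $(\mu,k+2,k+1,\dots,k+1)$, and (F1) excludes both. The $K$-type $\lambda^+$ occurs once in $N(\lambda)$. The module $L(\lambda)$ is unitary, as it occurs in the Weil representation for $O(2k)$ \cite{KV}. Since $\Omega_{\lambda^+}=\Omega_\lambda$, formula \eqref{dirac} shows that $L(\lambda)$ does not contain $\lambda^+$. The assertions follow by duality.
\end{proof}

From now on $L(\mu)$ is a module that occurs in the cusp forms on $\Sp_{2r}$. For $\varepsilon\in\Z/2\Z$, let $I^\varepsilon(s)$ be the $(\g,K)$-module induced from the representation $\mathrm{sgn}(\det)^\varepsilon|\det|^s\otimes L(\mu)$ of $P(\R)$. For $\Lambda\in\C^d$, let $I^\varepsilon_Q(\Lambda)$ be induced from $Q(\R)$ in the same way, with the characters $\mathrm{sgn}^\varepsilon|\cdot|^{\Lambda_c}$. Then $I^\varepsilon(s)\subset I_Q^\varepsilon(\Lambda(s))$. We omit $\varepsilon$ when it is clear.

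\begin{lemma}\label{ind}
\begin{enumerate}
\item The $K$-types $\nu'$ of $I_Q(\Lambda)$ satisfy $\nu'_j\ge\mu_j$ for $j\le r$. A $K$-type $(\mu,\nu'')$ occurs in $I(s)$ if and only if all entries of $\nu''$ have parity $\varepsilon$, and then it occurs once. If $\nu''=(\ell,\dots,\ell)$ has parity $\varepsilon$, it also occurs only once in $I_Q(\Lambda)$.
\item If $\ell=s+\rho$ is an integer of parity $\varepsilon$ with $\ell\le\mu_r$, then $I(s)^\n$ is the $K$-type $(\mu;\ell)$. Otherwise $I(s)^\n=0$.
\item Let $\nu=(\mu;\ell)$ be a weight with $\ell\equiv\varepsilon$, and put $\sigma=\ell-\rho$. In $I(s)$, the space $\n V_\nu$ is zero if $s=\sigma$, and otherwise is the $K$-type $\tau=(\mu,\ell,\dots,\ell,\ell-2)$. If $s<\sigma$, then $\n^dV_\nu$ contains the $K$-type $(\mu;\ell-2)$.
\item If $\lambda=(\mu;k)$ is exceptional, the $\n$-finite part of $I^k(-1)$ is $N(\lambda)^\vee$.
\end{enumerate}
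\end{lemma}
\begin{proof}
(1) The $U(r)$-types of $V_{\nu'}$ are entrywise at most $(\nu_1',\dots,\nu_r')$, and those of $L(\mu)$ are at least $\mu$. The $\mu$-isotypic part of $V_{(\mu,\nu'')}$ is $V_\mu\otimes V_{\nu''}$. Now apply Frobenius reciprocity and the branching rule from $U(d)$ to the characters of $O(d)$.

(2) Realize $L(\mu)$ in functions on $\Sp_{2r}(\R)$, and thereby $I(s)$ in functions on $G(\R)$. An $\n$-invariant $K$-type $\nu'$ gives a holomorphic function $F$ on $\HH_n$. It is invariant under the unipotent radical of $P(\R)$, so it depends only on the $r\times r$ block $Z_1$ of $Z$. For the same reason its values lie in $V_{(\nu_1',\dots,\nu'_r)}\otimes V_{(\nu'_{r+1},\dots,\nu'_n)}$. The group $\GL_d(\R)$ fixes $Z_1$, so the second factor is the character $\mathrm{sgn}(\det)^\varepsilon|\det|^{s+\rho}$. The first factor is the lowest $U(r)$-type of $L(\mu)$. Conversely, under the stated conditions, $F(Z)=f(Z_1)$ is such a function, where $f$ is the holomorphic function generating $L(\mu)$.

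(3) The $K$-type $\nu$ of $I(s)$ corresponds to $\det(W_2)^xf(Z_1)$. Here $x=(\sigma-s)/2$, and $W_2$ is the $d\times d$ block of $W$ complementary to $Z_1$. This is holomorphic only for $x=0$. By (1) and Pieri's rule, $\tau$ is the only $K$-type common to $\n\otimes V_\nu$ and $I(s)$. The Cayley identity for symmetric matrices gives
$$\det(\partial/\partial W_2)\det(W_2)^x=x\big(x+\tfrac12\big)\cdots\big(x+\tfrac{d-1}2\big)\det(W_2)^{x-1}.$$
So for $x>0$ the space of $d\times d$ minors in $\U(\n)$ does not kill $V_\nu$. By (1) and the Littlewood--Richardson rule, it maps $V_\nu$ to the $K$-type $(\mu;\ell-2)$.

(4) The $\n$-finite part embeds in $N(\lambda)^\vee$ by (2) and (F2). It contains the $K$-type $\lambda^+$, for which $x=1$.
\end{proof}

\section{Eisenstein series}

\subsection{Constant terms}\label{s:const}
Let $\NN$ be the space of $\n$-finite automorphic forms on $G(\A)$. By strong approximation, $\NN(\Gamma)$ is the subspace fixed by the closure of $\Gamma$ in $G(\A_f)$.

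Let $\II^\varepsilon(s)$ be the sum of the spaces of automorphic forms induced from the representations $\chi(\det)|\det|^s\otimes\pi$ of $P(\A)$. Here $\chi$ runs over Dirichlet characters of parity $\varepsilon$, and $\pi$ over cuspidal representations of $\Sp_{2r}(\A)$ with $\pi_\infty\cong L(\mu)$. Then $\II(s)=I(s)\otimes B(s)$, with an admissible representation $B(s)$ of $G(\A_f)$. For real $s$, the invariant pairing between $\II(s)$ and $\II(-s)$ is the product of an archimedean pairing and a non-degenerate pairing between $B(s)$ and $B(-s)$.

We define $B_{(\mu;\ell)}(\Gamma)$ as the space of $\Gamma$-invariants in $B^\ell(\ell-\rho)$. Its elements are identified with $K$-maps $V_{(\mu;\ell)}\to\II^\ell(\ell-\rho)$. In this language the Siegel operator $\Phi$ is the constant term along $P$.

\begin{lemma}\label{const}
For $\varphi\in\NN$, the constant term $\varphi_P$ is left $\SL_d(\A)$-invariant. It is a finite sum of functions on which $\GL_d(\R)$ acts on the left by characters $\det^\ell$ with $\ell\in\Z$.
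\end{lemma}
\begin{proof}
Let $F$ be a modular form attached to a $G(\A_f)$-translate of $\varphi$. Average $F$ over the center of the unipotent radical of $P$. The Fourier expansion of $F$ is supported on positive semidefinite matrices, so the average is a polynomial in $W$ whose coefficients are holomorphic functions of $Z_1$. The subgroup $\GL_d\ltimes M_{d\times r}$ of $\GL_n$ fixes $Z_1$ and acts algebraically on such polynomials. The average is fixed by an arithmetic subgroup of $\SL_d\ltimes M_{d\times r}$, and hence, by Zariski density, by all its real points. Therefore the average is the constant term along $P$, and $\GL_d(\R)$ acts on it through powers of $\det$. Strong approximation gives the invariance under $\SL_d(\A)$.
\end{proof}

By the lemma, the cuspidal components of elements of $\NN$ along proper parabolic subgroups occur only along the groups $Q$, and have exponents of the form $\Lambda(s)$. The decomposition of automorphic forms by cuspidal support \cite[III.2.6]{MW} therefore gives
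\begin{equation}\label{support}
 \NN=\NN_{\mathrm{cusp}}\oplus\bigoplus_{r,\mu,\sigma}\NN_{r,\mu,\sigma},\qquad 0\le r<n,\quad\sigma\ge0,\quad\sigma+\rho\in\Z.
\end{equation}
For $\sigma>0$, the constant term is an injection
$$\NN_{r,\mu,\sigma}\longrightarrow\II^{\rho+\sigma}(\sigma)\oplus\II^{\rho-\sigma}(-\sigma),\qquad\varphi\longmapsto\varphi^++\varphi^-.$$
For $\sigma=0$ it is an injection into $\II^\rho(0)$.

We say that a form is \emph{concentrated on $Q$} if it has no cuspidal component along any other standard parabolic subgroup. Such a form is determined by its constant term along $Q$. Put $S_m(\Lambda)=\Lambda_1+\dots+\Lambda_m$. By Langlands' criterion \cite[I.4.11]{MW}, the form is square-integrable if and only if $\mathrm{Re}\,S_m(\Lambda)<0$ for all its exponents $\Lambda$ and all $1\le m\le d$. For $\Lambda(s)$ with $s$ real, the condition is $s<0$.

We will use the following consequence several times.
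\begin{itemize}
\item[$(*)$] Let $\nu=(\mu;\ell)$ with $\ell>\rho$. A square-integrable form concentrated on $Q$, with $K$-type $\nu$ and Casimir eigenvalue $\Omega_\nu$, is zero.
\end{itemize}
Indeed, it is killed by $\n$ by \eqref{dirac}. By Lemmas \ref{const} and \ref{ind}(2), its only possible exponent is then $\Lambda(\ell-\rho)$, which violates the criterion.

\subsection{The case $d=1$}

\begin{lemma}\label{rankone}
Let $d=1$, $\ell\le\mu_r$ and $t_0=\ell-r-1\ge2$. On the $K$-type $(\mu,\ell)$, the intertwining operator $M(t):\II(t)\to\II(-t)$ is regular at $t=1,2,\dots,t_0$, and vanishes at $t_0$.
\end{lemma}
\begin{proof}
Suppose an Eisenstein series of this $K$-type has a pole at one of these points $t$. Its leading Laurent coefficient generates a module $R$ that the constant term embeds in $\II(-t)$. So $R$ consists of square-integrable forms.

Assume that $R$ contains a $K$-type $(\mu,m)$ with $t'=m-r-1\ge t$, as it does for $m=\ell$. By Lemma \ref{ind}(3), $\n$ does not kill this $K$-type, and $R$ contains $(\mu,m-2)$. Applied to these two $K$-types, \eqref{dirac} gives $t'>t$ and $|t'-2|\ge t$. Since $t$ and $t'$ are positive integers, $t'-2\ge t$. The argument can now be repeated indefinitely, which is absurd. This proves regularity.

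Let $\varphi\in\II(t_0)$ have $K$-type $(\mu,\ell)$, so that $\n\varphi=0$. The derivatives by $\n$ of its Eisenstein series have constant terms in $\n M(t_0)\varphi$. They are therefore square-integrable, of $K$-type $(\mu,\ell-2)$. As $|t_0-2|<t_0$, they vanish by \eqref{dirac}. Lemma \ref{ind}(3) gives $M(t_0)\varphi=0$.
\end{proof}

\subsection{The general case}
In the rest of this section, $\nu=(\mu;\ell)$ is a weight, $\varepsilon\equiv\ell$, and $\sigma=\ell-\rho\ge1$. Let $b:V_\nu\to\II(\sigma)$ be a $K$-map, and put $b_s=H^{s-\sigma}b$. The Eisenstein series
$$E(b,s)(g)=\sum_{\gamma\in P(\Q)\bs G(\Q)}b_s(\gamma g)$$
continues meromorphically. The usual unfolding, as in \cite[II.1.7]{MW}, shows that it is concentrated on $Q$ and that
\begin{equation}\label{ct}
 E(b,s)_Q=\sum_wM(w,\Lambda(s))\,b_s .
\end{equation}
Here $w$ runs over the signed permutations of $d$ letters that keep the positive roots of $\GL_d$ positive.

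Put $\Lambda=\Lambda(\sigma)$. Such a $w$ changes the signs of the last $j=j(w)$ entries, and $w\Lambda$ is a shuffle of the sequences
$$A=(-\Lambda_d,-\Lambda_{d-1},\dots,-\Lambda_{d-j+1}),\qquad A'=(\Lambda_1,\dots,\Lambda_{d-j}).$$
Let $w_0$ be the element with $j=d$. If $2\sigma<d$, let $w_*$ be the element with $j=2\sigma$ that places all of $A$ before $A'$. Then $w_0\Lambda=w_*\Lambda=\Lambda(-\sigma)$. If $2\sigma\ge d$, terms involving $w_*$ are to be omitted. Put
$$\EE=\{\Lambda(-\sigma)\}\cup\{w\Lambda:\ 2\sigma<j(w)<d\}.$$

\begin{lemma}\label{exps}
Let $\Lambda'\in\EE$ and $1\le m\le d$. Then $S_m(\Lambda')<0$. Moreover $S_m(\Lambda+\Lambda')<0$, unless $\Lambda'=\Lambda(-\sigma)$ and $m=d$, in which case this sum is zero.
\end{lemma}
\begin{proof}
Suppose the first $m$ entries of $w\Lambda$ consist of $e$ entries of $A$ and $e'$ entries of $A'$. Summing arithmetic progressions gives
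\begin{align*}
 2S_m(w\Lambda)&=-e(d+2\sigma-e)-e'(d-2\sigma-e'),\\
 S_m(\Lambda+w\Lambda)&=-e(d-m)-e'(d-2\sigma-e').
\end{align*}
For $w=w_0$ we have $e'=0$. For $2\sigma<j<d$ we have $e'\le d-j<d-2\sigma$, and $e'=0$ implies $m=e<d$.
\end{proof}

\begin{proposition}\label{regular}
The series $E(b,s)$ is regular at $s=\sigma$. Its value $F=E(b)$ satisfies
$$F_P=b+Tb+F',\qquad Tb=\big(M(w_*,\Lambda(s))b_s+M(w_0,\Lambda(s))b_s\big)_{s=\sigma}.$$
Both terms of $Tb$ are regular at $\sigma$, the map $Tb$ takes values in $\II(-\sigma)$, and the exponents of $F'$ lie in $\EE\setminus\{\Lambda(-\sigma)\}$.
\end{proposition}
\begin{proof}
Consider a term of \eqref{ct} with $1\le j\le2\sigma$ and $j<d$. Then $d\ge2$, so the integer $t_0=\Lambda_d=\sigma+a=\ell-r-1$ is at least $2$. Also $j\le t_0$, because $t_0$ is the mean of $2\sigma$ and $d-1$. Factor $M(w)$ into rank one operators. They are of two kinds.

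The operators of the first kind are those of Lemma \ref{rankone}, at the points $t_0,t_0-1,\dots,t_0-j+1$. The lemma applies to them: by interlacing and Lemma \ref{ind}(1), any section of $K$-type $\nu$ induced from $Q$ restricts to the $U(r+1)$-type $(\mu,\ell)$ on $\Sp_{2r+2}$. So these operators are regular, and the first one vanishes.

The operators of the second kind are those of $\GL_2$, at points
$$\Lambda_c+\Lambda_{c'}\ge2\sigma+1-j\ge1,\qquad c<c',\quad c'>d-j .$$
They are regular at points greater than $1$, and have at most a simple pole at $1$. The point $1$ requires $j=2\sigma$, $c=1$ and $c'=d-j+1$. It therefore occurs only if the last entry of $A$ precedes the first entry of $A'$, which means $w=w_*$, and then it occurs once.

Thus the term of $w_*$ is regular at $\sigma$, and all other terms under consideration vanish there. If $E(b,s)$ had a pole, its leading coefficient would have exponents in $\EE$. It would be square-integrable by Lemma \ref{exps}, contradicting $(*)$. So $E(b,s)$ is regular. Separating exponents in \eqref{ct}, we see that the term of $w_0$ is regular too.

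Now decompose $F_P$ under the connected center of $\GL_d(\R)$. By Lemma \ref{exps} for $m=d$, the components of exponent $\sigma$ and $-\sigma$ have constant terms $b$ and $Tb$ along $Q$. The first component is therefore $b$. By Lemma \ref{ind}(1), the $K$-type $\nu$ of $I_Q(\Lambda(-\sigma))$ lies in $I(-\sigma)$, so $Tb$ is $\SL_d(\R)$-invariant. The second component is determined by $Tb$, so it is $\SL_d(\R)$-invariant as well. By strong approximation it is $\SL_d(\A)$-invariant. Hence it equals $Tb$ and lies in $\II(-\sigma)$.
\end{proof}

\subsection{Integration by parts}
Let $\RR$ be the module of automorphic forms $\psi$ with the following properties: $\psi$ is concentrated on $Q$, it has Casimir eigenvalue $\Omega_\nu$ and exponents in $\EE$, and the component $\psi^-$ of $\psi_P$ of exponent $-\sigma$ lies in $\II(-\sigma)$. These forms are square-integrable, and $\RR$ does not contain the $K$-type $\nu$, by $(*)$. Since $\n$ kills $b$, we have $\n F(V_\nu)\subset\RR$.

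\begin{lemma}\label{green}
For every $K$-map $\Psi:\n\otimes V_\nu\to\RR$,
$$\sum_{\alpha,v}\langle X_\alpha F(v),\Psi(X_\alpha\otimes v)\rangle=\sum_{\alpha,v}\langle h_{X_\alpha}b(v),\Psi(X_\alpha\otimes v)^-\rangle,$$
where $v$ runs over an orthonormal basis of $V_\nu$.
\end{lemma}
\begin{proof}
Let $\eta$ be a smooth function of $\log H$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Write $\Sigma$ for summation over $P(\Q)\bs G(\Q)$. Take $\varphi\in\U(\g)F(V_\nu)$ and $\psi\in\RR$, and let $\varphi^+$ be the component of $\varphi_P$ in $\II(\sigma)$. Put $u=\varphi\bar\psi$ and $u_0=\varphi^+\overline{\psi^-}$. The sum $\Sigma(\eta u_0)$ is locally finite. We claim that $u-\Sigma(\eta u_0)$ is integrable.

On a Siegel domain $\mathfrak S$, let $y_1,\dots,y_n$ be the logarithmic torus coordinates, so that the measure is $\delta_0^{-1}dy$. Let $x$ be the simple root defining $P$, and put $z=\sum_{m<d}|y_m-y_{m+1}|+\sum_{m>d}|y_m|$. For any $\Lambda'$,
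$$\sum_{m\le d}\Lambda'_my_m=\sum_{m<d}S_m(\Lambda')(y_m-y_{m+1})+S_d(\Lambda')y_d .$$
By \cite[I.4.1]{MW}, a form concentrated on $Q$ is bounded by $\delta_0^{1/2}$ times the sum of the exponentials of its exponents, up to polynomial factors, and decays rapidly in $y_{d+1},\dots,y_n$. So Lemma \ref{exps} gives constants $c,C>0$ with
\begin{equation}\label{bounds}
 \delta_0^{-1}\big(|u|+|\varphi_P\bar\psi_P|\big)\ll(1+|x|)^Ce^{-cz},\qquad\delta_0^{-1}|\varphi_P\bar\psi_P-u_0|\ll e^{-c(x+z)} .
\end{equation}
Approximation by constant terms \cite[I.2.10]{MW} gives $\delta_0^{-1}|u-\varphi_P\bar\psi_P|\ll e^{-x+Cz}$. A weighted geometric mean of this and the first bound in \eqref{bounds} decays exponentially in $x+z$. Hence $u-u_0$ is integrable on $\mathfrak S$.

For large $x_0$, the image $U$ of $\mathfrak S\cap\{x>x_0\}$ in $P(\Q)\bs G(\A)$ injects into $G(\Q)\bs G(\A)$. Write
$$u-\Sigma(\eta u_0)=\big(u-\Sigma(1_Uu)\big)+\Sigma\big(1_U(u-u_0)\big)+\Sigma\big((1_U-\eta)u_0\big).$$
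The first term is integrable by \eqref{bounds}, since it is supported in the image of $\mathfrak S\cap\{x\le x_0\}$. The second has just been treated. For the third, use a Siegel domain for $P$, on which $x$ is unrestricted. There $\delta_0^{-1}|u_0|\ll e^{-cz}$. Since $\log H$ is a positive multiple of $x$ up to $O(z)$, and is bounded below on $U$, the function $1_U-\eta$ is supported where $|x|\ll1+z$. So $(1_U-\eta)u_0$ is integrable, and the claim follows.

For $X\in\g$ we have
$$X\big(u-\Sigma(\eta u_0)\big)=\big(Xu-\Sigma(\eta Xu_0)\big)-\Sigma\big((X\eta)u_0\big).$$
Both terms on the right are integrable, the first by the claim. The left side thus has integral zero. Unfolding, and using $X\eta=\eta'h_X$ and $\int\eta'=1$, we obtain
$$\int_{G(\Q)\bs G(\A)}\big(Xu-\Sigma(\eta Xu_0)\big)=\langle h_X\varphi^+,\psi^-\rangle .$$
Take $X=X_\alpha$, $\varphi=F(v)$, $\psi=\Psi(X_\alpha\otimes v)$, and sum over $\alpha$ and $v$. The map $v\mapsto\sum_\alpha\bar X_\alpha\Psi(X_\alpha\otimes v)$ is a $K$-map $V_\nu\to\RR$, hence zero. Also $X_\alpha b(v)=0$. So the terms $Xu_0$ add up to zero, and the terms $Xu$ add up to the integrand on the left side of the lemma.
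\end{proof}

\begin{proposition}\label{nearhol}
If $\sigma>1$, then $\n F=0$. If $\sigma=1$, so that $\nu=\lambda^+$, then $\n F(V_\nu)$ generates a sum of copies of $L(\lambda)$. In both cases, $b\mapsto E(b)$ is a $G(\A_f)$-isomorphism from $B(\sigma)$ onto $\Hom_K(V_\nu,\NN_{r,\mu,\sigma})$.
\end{proposition}
\begin{proof}
The module generated by $\n F(V_\nu)$ lies in $\RR$, so it is a finite orthogonal sum of irreducible unitary modules. Let $R$ be one of them, and let $\Psi(X\otimes v)$ be the projection of $XF(v)$ to $R$. The left side of Lemma \ref{green} is positive. So $\psi\mapsto\psi^-$ is non-zero on $R$, and $R$ embeds in $I(-\sigma)$.

Now $R$ contains a $K$-type of $\n\otimes V_\nu$, which must be $\tau$. By Lemma \ref{ind}(1) and (3), $R$ then contains $(\mu;\ell-2)$. Hence \eqref{dirac} gives $|\sigma-2|\ge\sigma$, so that $\sigma=1$. In that case $(\mu;\ell-2)=\lambda$ is killed by $\n$ in $I(-1)$, and $R\cong L(\lambda)$.

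Thus $F$ is $\n$-finite, and its values lie in $\NN_{r,\mu,\sigma}$. The map $F\mapsto F^+$ on $\Hom_K(V_\nu,\NN_{r,\mu,\sigma})$ is $G(\A_f)$-equivariant, and it is injective by $(*)$. Since $E(b)^+=b$, its inverse is $E$.
\end{proof}

In particular $E(b)$ is $\Gamma$-invariant when $b$ is. This proves the first assertion of Theorem \ref{thmE}, and also part (1).

\section{The structure theorems}

\subsection{The semisimple components}

\begin{proposition}\label{semisimple}
The module $\NN_{r,\mu,\sigma}$ is semisimple unless $\sigma=1$ and $(\mu;\rho-1)$ is as in \eqref{exc}.
\end{proposition}
\begin{proof}
Put $\ell=\rho+\sigma$ and $\nu=(\mu;\ell)$. By Lemma \ref{ind}(2), (F2) and Lemma \ref{verma}(1), the $\n$-finite part of $I^\ell(\sigma)$ is $N(\nu)=L(\nu)$ if $\mu_r\ge\ell$, and zero otherwise. This settles the case $\sigma=0$.

Let $\sigma>0$. The kernel $\NN'$ of $\varphi\mapsto\varphi^+$ consists of square-integrable forms, so it is semisimple. We may assume $\mu_r\ge\ell$, as otherwise $\NN'=\NN_{r,\mu,\sigma}$. Then $\NN_{r,\mu,\sigma}$ is generated by $\NN'$ and by its vectors $\varphi$ of $K$-type $\nu$. If $\sigma>1$, these are killed by $\n$, by Proposition \ref{nearhol}. If $\sigma=1/2$, then $\varphi^-\in\II^{\ell-1}(-\sigma)$ vanishes by Lemma \ref{ind}(1), and again $\n\varphi=0$. In both cases these vectors generate copies of $L(\nu)$.
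\end{proof}

\subsection{The exceptional components}
Let $\lambda$ be as in \eqref{exc}, and put $\MM_\lambda=\NN_{r,\mu,1}$. Let $\MM'_\lambda$ be the kernel of $\varphi\mapsto\varphi^+$ on $\MM_\lambda$. It is semisimple and embeds in $\II(-1)$, so it is a sum of copies of $L(\lambda)$. Let $M_\lambda^{\mathrm{res}}(\Gamma)\subset M_\lambda(\Gamma)$ be the space of forms with values in $\MM'_\lambda$.

By Lemma \ref{ind}(2), a holomorphic form of weight $\lambda$ has no component in \eqref{support} with index $r'<r$, because $\lambda_r>k$. Its component with $r'=r$ lies in $\MM_\lambda'$. Its components with $r<r'<n$ have exponent $k-(n+r'+1)/2<0$, and they are killed by $\Phi$, as is its cuspidal part. So all elements of $M_\lambda(\Gamma)$ are square-integrable, and we have an orthogonal decomposition
\begin{equation}\label{res}
 M_\lambda(\Gamma)=\ker\Phi\oplus M_\lambda^{\mathrm{res}}(\Gamma),\qquad\dim M_\lambda^{\mathrm{res}}(\Gamma)=c_\lambda(\Gamma).
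\end{equation}

\begin{proof}[Proof of Theorem \ref{thmE}(2)]
By Lemma \ref{ind}(4), the constant term embeds $\MM_\lambda$ in
$$\big(L(\lambda^+)\otimes B(1)\big)\oplus\big(N(\lambda)^\vee\otimes B(-1)\big).$$
As $L(\lambda^+)$ is a quotient of $N(\lambda)^\vee$, the map $E(b):V_{\lambda^+}\to\MM_\lambda$ extends uniquely to a homomorphism $\iota_b:N(\lambda)^\vee\to\MM_\lambda$. With $\xi$ suitably normalized, the restriction of $\iota_b$ to $V_\lambda$ is $\xi E(b)$. So $\xi E(b)\in M_\lambda^{\mathrm{res}}(\Gamma)$, and
\begin{equation}\label{equiv}
 \xi E(b)=0\iff Tb=0\iff E(b)\text{ is holomorphic}.
\end{equation}
If these conditions fail, $\iota_b$ is injective, and $E(b)$ has nearly holomorphic degree $d$ by (F2).

Both sides of \eqref{duality} vanish for $\theta\in\ker\Phi$. Let $\theta\in M^{\mathrm{res}}_\lambda(\Gamma)$, and extend it to a map $\theta:L(\lambda)\to\MM'_\lambda\subset\RR$. Apply Lemma \ref{green} to $\Psi(X\otimes v)=\theta(Xv)$, where $Xv\in L(\lambda)$ is computed in $N(\lambda)^\vee\subset I(-1)$. By Schur's lemma, the left side is a fixed positive multiple of $\langle\xi E(b),\theta\rangle$. The right side is
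$$\langle b,\Phi\theta\rangle\sum_{\alpha,v}\langle h_{X_\alpha}v,X_\alpha v\rangle,$$
where the last pairing is the $L^2$-product of sections over $K$.

The maps $X\otimes v\mapsto h_Xv$ and $X\otimes v\mapsto Xv$ are both non-zero. For the first this is because $h_X$ and $v$ are real analytic on the connected group $K$; for the second it is Lemma \ref{ind}(3). Both are $K$-maps onto the $K$-type $\tau$, which occurs once in the source and once in the target. So they are proportional, and the sum is non-zero. This proves \eqref{duality}. The criterion for holomorphy now follows from \eqref{equiv}.
\end{proof}

\subsection{The structure theorem for all modular forms}

\begin{proof}[Proof of Theorem \ref{thmS}]
By \eqref{duality}, the map $\xi E:B_{\lambda^+}(\Gamma)\to M^{\mathrm{res}}_\lambda(\Gamma)$ is a non-zero multiple of the adjoint of the injective map $\Phi$ on $M^{\mathrm{res}}_\lambda(\Gamma)$. So it is surjective, with kernel $B^0=\Phi(M_\lambda(\Gamma))^\perp$. The maps $\iota_b$ give a homomorphism
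$$\big(L(\lambda^+)\otimes B^0\big)\oplus\big(N(\lambda)^\vee\otimes B'_\lambda(\Gamma)\big)\longrightarrow\MM_\lambda\cap\NN(\Gamma).$$
It maps $L(\lambda)\otimes B_\lambda'(\Gamma)$ isomorphically onto $\MM'_\lambda\cap\NN(\Gamma)$. On the quotients it induces the identity of $L(\lambda^+)\otimes B_{\lambda^+}(\Gamma)$. So it is an isomorphism.

The other summands of \eqref{support} are semisimple. All $\n$-invariants of $\NN(\Gamma)$ therefore lie in its socle, which is $\bigoplus L(\lambda)\otimes M_\lambda(\Gamma)$. This proves \eqref{moddec}. Since $N(\lambda^+)$ is irreducible, $N(\lambda)^\vee=L(\lambda)\oplus(\U(\p_+)\otimes V_{\lambda^+})$ as a $K$-module. Taking the $K$-type $\nu$, and reading off degrees by (F2), we get \eqref{classdec} and the description of its summands.

Finally, let $\lambda$ be exceptional. As $r\le k$, there is a pluriharmonic polynomial of type $\lambda-(k,\dots,k)$ on $2k\times n$ matrices whose restriction to $2k\times r$ matrices is non-zero \cite{KV}. Choose an integral $2k\times r$ matrix $X_0$ at which it does not vanish. For large $N$, no other matrix congruent to $X_0$ modulo $N$ has the same Gram matrix. The theta series $\theta$ over the class of $(X_0,0)$ modulo $N$ then has weight $\lambda$ and satisfies $\Phi\theta\ne0$.
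\end{proof}

\section{$L$-functions and theta series}

\subsection{Level one}
We begin with the archimedean factor of the operator in Lemma \ref{rankone}.

\begin{lemma}\label{gamma}
Let $d=1$ and $\mu_r\ge r+2$. For even $m$ with $r\le m\le\mu_r$, let $\gamma_m(t)$ be the scalar by which the intertwining integral $I^0(t)\to I^0(-t)$ acts on the $K$-type $(\mu,m)$. On $t>0$ this function is real and regular. Its zeros there are simple, and are the positive numbers among $m-r-1,\,m-r-3,\dots$. For large $t$ its sign is $(-1)^{m/2}$.
\end{lemma}
\begin{proof}
As $L(\mu)$ is a discrete series, the integral converges for $t>0$. It is Hermitian, and its image is the Langlands quotient. By Lemma \ref{ind}(1), the $K$-type $(\mu,m)$ with $m\in\{r,r+1\}$ minimizes $\|\nu'+(r,r-2,\dots,-r)\|$ among the $K$-types $\nu'$ of $I^0(t)$. Such minimal $K$-types survive in the Langlands quotient \cite{Vo}, so $\gamma_m$ has no positive zero for this $m$.

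In general, $X\in\n$ acts on the $K$-type $(\mu,m)$ of $I^0(t)$ as multiplication by $(t-m+r+1)h_X$. The intertwining property gives
$$\gamma_m(t)=\frac{m-r-1-t}{m-r-1+t}\,\gamma_{m-2}(t),$$
which determines the zeros. Finally, $H(wu)\le1$ on the unipotent radical, with equality only at $u=1$. So the integral concentrates at $u=1$ as $t\to\infty$. The Weyl element $w$ contributes the factor $(-1)^{m/2}$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
At level one only $\chi=1$ occurs. So the space of boundary values is zero if $k$ is odd, and is $S_\mu(\Sp_{2r}(\Z))$ if $k$ is even. Assume that $k$ is even. By \eqref{equiv} and the surjectivity of $\xi E$, the number $c_\lambda$ is the rank of $T$.

Let $f$ be an eigenform and $L(s)=L(s,f)$. Let $\delta\in\{0,1\}$ have the parity of $r$. By the doubling method \cite{GPR,LR}, the function
\begin{equation}\label{fe}
 \Gamma_\R(s+\delta)\prod_{j=1}^r\Gamma_\C(s+\mu_j-j)\,L(s)
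\end{equation}
is invariant under $s\mapsto1-s$. (The root number is $(-1)^{|\mu|}$, and $|\mu|$ is even.)

The unramified sections of $K$-type $\lambda^+$ attached to $f$ form a line, by Lemma \ref{ind}(1). By the Gindikin--Karpelevich formula, the two kinds of rank one operators act on them by
$$m(t)=\gamma_{k+2}(t)\frac{L(t)}{L(t+1)},\qquad z(x)=\frac{\zeta^*(x)}{\zeta^*(x+1)},$$
where $\zeta^*$ is the completed zeta function. We have $m(t)m(-t)=z(x)z(-x)=1$. The positive zeros of $\gamma_{k+2}$ are $a+1,a-1,\dots$.

If $d=1$, the eigenvalue of $T$ is $m(1)$. The order of $m$ at $1$ is $1+\ord_1L-\ord_2L$. As $r=k$ is even, \eqref{fe} shows that this equals $\ord_0L-\ord_2L$. This proves the theorem for $d=1$.

Let $d\ge3$. The scalar of $M(w_*)$ is $m(s+a)\,m(s+a-1)$ times factors $z$. Exactly one of the latter has a pole at $s=1$, and none has a zero. So this scalar has order $\ord_aL-\ord_{a+2}L$ at $s=1$. The order is non-negative by Proposition \ref{regular}. The scalar of $M(w_0)$ is that of $M(w_*)$ times $e(s-1)$, where
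$$e(u)=\prod_{|c|<a}m(u+c)\prod_{-a<c<c'<a}z(2u+c+c')$$
and $c,c'$ are integers. It remains to show that $e(0)=(-1)^{k/2+\ord_aL}$.

As $u\to0$, the product $m(u+c)m(u-c)$ tends to $(-1)^{\ord_cm}$, and similarly for $z$. There are $a-1$ pairs with $c+c'=0$, each contributing $z(0)=-1$. There are $a-1$ pairs with $c+c'=1$, each contributing $-1$ together with its negative. The other pairs contribute $1$ in total. Hence
$$e(0)=m(0)\prod_{c=1}^{a-1}(-1)^{\ord_cm}.$$
Now $m(0)=\pm1$, and $m$ is real on the positive axis, with sign $(-1)^{k/2+1}$ near infinity. Counting sign changes gives $e(0)=(-1)^{k/2+1+N}$, where
$$N=\sum_{t>0}\ord_tm-\sum_{c=1}^{a-1}\ord_cm=1+\ord_aL+\sum_{0<t<1}\ord_tL .$$
Here the term $1$ comes from the zero of $\gamma_{k+2}$ at $a+1$, and the rest from telescoping. The last sum is even by \eqref{fe}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corL}]
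Let $n=1$ or $n\ge5$. Choose $k\equiv0\bmod4$ with $(n-1)/2\le k\le n-1$, and put $r=2k+1-n$, so that $0\le r\le k$. Take an even unimodular lattice of rank $2k$, and an $r$-tuple $X_0$ of independent vectors in it. Choose a complex isotropic $r$-tuple $Y$ such that $D(X)=\det((Y_i,X_j))$ is non-zero at $X_0$. The polynomials $D^j$ are pluriharmonic. The power sums $\sum D(X)^j$, taken over the finitely many $X$ with the Gram matrix of $X_0$, cannot vanish for all $j\ge2$. The corresponding theta series of degree $n$ shows that $c_\lambda>0$ for some $\lambda=(k+j,\dots,k+j;k)$.

For $n\in\{2,3,4\}$, the only cases with $k$ even are $(n,r)=(4,1)$ and $(3,2)$, both with $k=2$. In the first case $\ord_3L=0$, so the parity condition fails.

In the second case, $f$ is either a Saito--Kurokawa lift or satisfies the Ramanujan conjecture \cite{PS,So,W09}. In both situations $\ord_2L=0$. For a lift, $L(s)=\zeta(s)L(s+\frac12,g)L(s-\frac12,g)$ with $L(\frac12,g)=0$, so $\ord_0L>0$. Otherwise $L(t)>0$ for $t>1$. If we had $\ord_0L=0$, then $L$ would have a simple pole at $1$ by \eqref{fe}. By Lemma \ref{gamma}, $\gamma_2(1)<0$, so $M(t)$ would have a negative residue on the $K$-type $(\mu,2)$. This is impossible, because by the Maass--Selberg relation this residue computes the squared norm of the residual Eisenstein series.
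\end{proof}

\subsection{Theta series}
Let $\Theta_n$ be the module spanned by the $K$-finite theta functions on $\Sp_{2n}(\A)$ of positive definite rational quadratic spaces of dimension $2k$. Its $\n$-invariant vectors are the linear combinations of theta series with pluriharmonic coefficients \cite{KV}.

\begin{proof}[Proof of Theorem \ref{thmT}]
Put $N=n+r=2k+1$. The scalar weight $(k,\dots,k)$ is exceptional in degree $N$. Let $\MM'\subset\MM$ be the corresponding modules on $\Sp_{2N}(\A)$. By Howe \cite{Ho}, holomorphic forms of scalar weight less than $N/2$ are linear combinations of theta series. So $\MM'\subset\Theta_N$. This settles the case $r=0$.

Let $r>0$. For $\phi\in\pi$ and an automorphic form $\Psi$ on $\Sp_{2N}(\A)$, put
$$J_\phi\Psi(g)=\int_{\Sp_{2r}(\Q)\bs\Sp_{2r}(\A)}\Psi(g,h^\dagger)\,\phi(h)\,dh,$$
where $\dagger$ is conjugation by $\mathrm{diag}(1_r,-1_r)$. This map is $(\g,K)$-equivariant, and it takes $\Theta_N$ to $\Theta_n$. All weights of $\MM/\MM'$ have all entries at least $k+2$, so this quotient does not contain the $K$-type $\lambda$. Therefore every vector of $K$-type $\lambda$ in $J_\phi\MM$ lies in $\Theta_n$. It suffices to show that $E(b)$ takes values in some $J_\phi\MM$ when $b$ is factorizable.

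We use the pullback formula \cite{Ga,GPR,Mo}. It states that if $\Psi_s$ is a section induced from the character $\chi|\det|^s$ of the Siegel parabolic subgroup of $\Sp_{2N}$, then $J_\phi$ maps its Eisenstein series to the Eisenstein series of
$$Z_s(g)=\int_{\Sp_{2r}(\A)}\Psi_s\big(\delta(g,h^\dagger)\big)\phi(h)\,dh\ \in\II(s).$$
Here $\delta$ represents the open orbit, and $\mathrm{Re}(s)$ is large. The integral factors over the places. Take $S$ so large that all data are unramified outside $S$.

The places outside $S$ contribute $L^S(s+a+1,\pi\times\chi)$, divided by Dirichlet $L$-functions that converge absolutely at $s=1$. By hypothesis this factor does not vanish at $s=1$.

At a prime $p\in S$, the sections compactly supported in the open orbit form the representation induced from $\chi_p|\det|^s\otimes C_c^\infty(\Sp_{2r}(\Q_p))$. On them the local integral is induced by the surjection $f\mapsto\pi_p(f)\phi_p$ onto $\pi_p$. So we can arrange that it equals the local component of $b_s$.

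At infinity take sections $u\Psi_s^0$, where $u\in\U(\mathfrak{sp}_{2N})$ and $\Psi_s^0$ has scalar weight $k+2$. At $s=1$ these are the Siegel--Weil sections for the compact group $O(2k+4)$. The functions $h\mapsto\Psi_1(\delta(1,h^\dagger))$ then span the $K$-finite matrix coefficients of the dual of the Weil representation of $\Sp_{2r}(\R)$ for $O(2k+4)$. This Weil representation is a sum of discrete series, and it contains $L(\mu)$ because $\mu_r\ge k+2$ \cite{KV}. So the local integral converges for $s\ge1$, and by Schur orthogonality it is not identically zero at $s=1$. Its image there is a non-zero $\n$-finite submodule of $I(1)$, and so contains $V_{\lambda^+}$. Projecting to this $K$-type, we can make the local integral a multiple of the archimedean component of $b_s$, by a factor which is non-zero at $s=1$.

Thus $Z_s=c(s)b_s$, where $c(s)$ does not vanish at $s=1$. By Propositions \ref{regular} and \ref{nearhol} in degree $N$, the Eisenstein series of $\Psi_s$ is regular at $s=1$, with value in $\MM$. The theorem follows.
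\end{proof}

\begin{lemma}\label{unram}
Let $V$ be a quadratic space over $\Q_q$ of even dimension less than $2n$. If the Weil representation $\mathcal S(V^n)$ has a non-zero $\Sp_{2n}(\Z_q)$-fixed vector, then $V$ contains an even self-dual lattice.
\end{lemma}
\begin{proof}
Let $V_0$ be the anisotropic kernel of $V$, and $j<n$ the Witt index. In the mixed model, the vector is an equivariant function $(\Q_q^{2n})^j\to\mathcal S(V_0^n)$. Any $j$ vectors are orthogonal to a unimodular plane in $\Z_q^{2n}$, since their orthogonal complement has rank greater than $n$. So $\mathcal S(V_0)$ has a non-zero $\SL_2(\Z_q)$-fixed vector. This vector and its Fourier transform are supported in the lattice of vectors of integral norm in $V_0$. That lattice therefore contains its dual, and is self-dual.
\end{proof}

\begin{remark}\label{remIkeda}
Let $f$ be the Ikeda lift \cite{Ik} of degree $6$ and weight $12$ of the elliptic cusp form $g$ of weight $18$. In the classical normalization, $L(s,f)=\zeta(s)\prod_{j=6}^{11}L(s+j,g)$. Its orders at $s=0$ and $s=2$ both equal the order of $L(s,g)$ at the center $s=9$. By Theorem \ref{thmL}, the level one form $E(f)$ of degree $7$ and weight $(12,\dots,12,8)$ is not holomorphic. Here $k=6$. There is no positive definite even unimodular lattice of rank $12$, so by Lemma \ref{unram} the module $\Theta_7$ has no non-zero vector of level one. Thus $\xi E(f)$ is not a combination of theta series in $12$ variables, of any level.
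\end{remark}

\subsection{Degree two}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\lambda=(m+3,1)$. By \cite{PSS}, the space $M^*_{3,m}(\Gamma)$ is the $K$-type $\lambda^+$ in the summands $L(\lambda^+)$ and $N(\lambda)^\vee$ of $\NN(\Gamma)$. Here $\ker\Phi=S_\lambda(\Gamma)$. So all assertions except the formula follow from \eqref{res} and Theorems \ref{thmS} and \ref{thmT}.

It remains to count the theta series of weight $\lambda$ for $\Gamma(p)$ modulo cusp forms. By averaging, they come from Schwartz functions fixed by the closure of $\Gamma(p)$. By Lemma \ref{unram}, the binary space $V$ has an even self-dual lattice at every prime $q\ne p$. This forces $p\equiv3\bmod4$, and $V$ is $\Q(\sqrt{-p})$ with its norm form. Let $\mathfrak o$ be the ring of integers and $\mathfrak d=\sqrt{-p}\,\mathfrak o$.

At inert $q$, the support argument of Lemma \ref{unram} shows that the fixed vectors are the multiples of the characteristic function of $\mathfrak o_q^2$. At split $q$, the model $\mathcal S(\Q_q^4)$ shows that they are spanned by the $\SO(V_q)$-translates of this function. At $p$, the support argument shows that they are the functions on $(\mathfrak d^{-1}/\mathfrak o)^2$. These form the Weil representation of $\Sp_4(\mathbb F_p)$, whose even and odd parts are irreducible of dimensions $(p^2\pm1)/2$. The group $\SO(V_p)$ acts on them through $\{\pm1\}$. At infinity the harmonic polynomials have $\SO(2)$-types $\pm(m+2)$. A rational reflection exchanges the two, so we need only one.

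Now decompose the theta series under $\SO(V)(\Q)\bs\SO(V)(\A)$. The characters $\psi$ that can occur have the chosen type at infinity, are unramified outside $p$, and factor through $\{\pm1\}$ at $p$. Necessarily $\psi_p(-1)=(-1)^m$. Since $\mathfrak o^\times=\{\pm1\}$ and there is only one genus, there are exactly $h(-p)$ such characters.

Each $\psi$ gives an $\Sp_4(\mathbb F_p)$-map from the irreducible representation of dimension $(p^2+(-1)^m)/2$ to $M_\lambda(\Gamma(p))/S_\lambda(\Gamma(p))$. This map is non-zero. Indeed, $\Phi$ takes the lift of $\psi$ to its theta lift in degree one. The Fourier coefficient of the latter at $1/p$ unfolds to a non-zero multiple of the value of the $p$-adic Schwartz function at $(1/\sqrt{-p},0)$.

Finally, two characters give the same Hecke eigenvalues only if they are equal or inverse to each other, and the second possibility is excluded by the type at infinity. So the $h(-p)$ images are linearly independent, which proves the formula.
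\end{proof}

\end{document}
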